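\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Recognising link graphs and path graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of the \emph{$\ell$-link graph} of a graph $G$ are the non-backtracking walks of length $\ell$ in $G$, taken up to reversal, and its edges record one-step shifts. Keeping only the paths gives the \emph{$\ell$-path graph} of Broersma and Hoede (1989). For $\ell=1$ both are the line graph. We determine the complexity of recognising these graphs for every fixed $\ell$: both problems are solvable in polynomial time if $\ell\le2$, and are NP-complete if $\ell\ge3$. For $\ell\ge3$ it is also NP-hard to decide whether there is a second minimal original graph, and \#P-hard to count the minimal original graphs.

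For link graphs, the hardness disappears when vertices of degree $1$ are excluded. For every fixed $\ell\ge2$ we find, in polynomial time, all graphs of minimum degree at least $2$ with a given connected $\ell$-link graph $H$. In the spirit of Whitney's theorem (1932), their number is bounded in terms of $\ell$ and the maximum degree of $H$, independently of the order of $H$.
\end{abstract}

\section{Introduction and main results}

Gr\"unbaum \cite{Gr} asked two questions about any construction that turns graphs into graphs: which graphs arise from it, and how can the original be recovered? For line graphs the answers are classical. Whitney \cite{Wh} showed that the original is essentially unique, and Roussopoulos \cite{Ro} and Lehot \cite{Le} found it in linear time. This paper treats the same questions for the path graphs of Broersma and Hoede \cite{BH} and the link graphs of Jia and Wood \cite{JW}.

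All graphs are finite and simple, and $\ell$ is a fixed integer. A non-backtracking walk of length $\ell$, taken up to reversal, is an \emph{$\ell$-link}. These are the vertices of the \emph{$\ell$-link graph} $\LL_\ell(G)$, in which each $(\ell+1)$-link of $G$ joins its initial and final $\ell$-links. The \emph{$\ell$-path graph} $\PP_\ell(G)$, also called the $P_{\ell+1}$-graph, is the subgraph induced by the paths of length $\ell$. We call $G$ an \emph{$\ell$-root} of $H$ if $\LL_\ell(G)\cong H$, and an \emph{$\ell$-path root} if $\PP_\ell(G)\cong H$. A root is \emph{minimal} if no proper subgraph of it is a root. Roots are counted up to isomorphism.

For $\ell=2$, Aldred, Ellingham, Hemminger and Jipsen \cite{AEHJ} described the pairs of graphs with the same path graph, and Li and Liu \cite{LL} deduced that a connected graph has at most two connected roots. Prisner \cite{Pr} recognised in polynomial time the $\ell$-path graphs of graphs of minimum degree at least $\ell+1$. Jia \cite{Jia14,Jia15} proved that a graph with $n\ge2$ vertices and $c$ components has at most $(\ell n+c)^{2\ell n}$ minimal roots of either kind, as a step towards the recognition and determination problems. We settle the recognition problem for every $\ell$.

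\begin{thm}\label{thm:rec}
Deciding whether a graph is an $\ell$-link graph is solvable in polynomial time if $\ell\le2$, and is NP-complete if $\ell\ge3$. The same holds for $\ell$-path graphs. Both problems remain NP-complete for graphs with at most one cycle in each component.
\end{thm}

A related result, due to Chv\'atal and Ebenegger \cite{CE}, is that recognising the underlying graphs of line digraphs is NP-complete. Our reduction also shows that, unless $\mathrm{P}=\mathrm{NP}$, no analogue of Whitney's theorem for $\ell\ge3$ describes in an efficiently checkable way all graphs with a unique minimal root.

\begin{thm}\label{thm:det}
Let $\ell\ge3$. Given a graph and one of its minimal $\ell$-roots, it is NP-hard to decide whether it has another. Counting the minimal $\ell$-roots of a graph is \#P-hard. The same holds for $\ell$-path roots.
\end{thm}

Call a graph \emph{leafless} if it has minimum degree at least $2$. For link graphs, this condition on the roots makes both of Gr\"unbaum's problems tractable.

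\begin{thm}\label{thm:leafless}
Let $\ell\ge2$, and let $H$ be a connected graph of maximum degree $\Delta$.
\begin{itemize}
\item[\bf(1)] In polynomial time one can compute a list, possibly with repetitions, of all leafless $\ell$-roots of $H$.
\item[\bf(2)] $H$ has at most $(2^{\Delta}\Delta^2)^{\ell}$ leafless $\ell$-roots.
\end{itemize}
In particular, the $\ell$-link graphs of leafless graphs can be recognised in polynomial time.
\end{thm}

By Theorem~\ref{thm:rec}, minimum degree $2$ cannot be lowered to $1$ in the last statement, unless $\mathrm{P}=\mathrm{NP}$. Prisner's algorithm reads a root from the complete bipartite subgraphs of $H$. To our recollection, Jia's thesis \cite{JiaT}, which we could not consult, gives algorithms for $\ell$-roots of minimum degree at least $3$. Once vertices of degree $2$ are allowed, $H$ need not contain any $4$-cycle. We show instead that a leafless root is determined by the local structure it induces at $\ell$ consecutive vertices of $H$.

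The hard instances in Theorems~\ref{thm:rec} and~\ref{thm:det} are disconnected. We do not settle the complexity for $\ell\ge3$ when $H$ is connected and its roots may have leaves.

\section{Terminology}

An \emph{$\ell$-arc}, or just an \emph{arc}, is a walk $A=(v_0,\dots,v_\ell)$ with $v_{i-1}\ne v_{i+1}$ for $0<i<\ell$. Its length is $|A|=\ell$, its \emph{tail} is $v_0$, its \emph{head} is $v_\ell$, and $v_i$ is at \emph{position} $i$. The edges of an arc are regarded as directed. We write $A^{-1}$ for the reverse of $A$, and $AB$ for a concatenation. Thus an arc is a link with a direction. A link \emph{contains} an arc $\sigma$ if $\sigma$ or $\sigma^{-1}$ is a segment of it. Such a segment, with its position, is an \emph{occurrence} of $\sigma$. It is \emph{inner} if it avoids the first and last positions.

Let $\ell\ge1$. To \emph{shunt} an $\ell$-arc $A$ \emph{forward} is to add an edge at its head and delete its first edge. Shunting \emph{backward} is defined symmetrically. The links obtained in these two ways form the \emph{forward side} and the \emph{backward side} of $A$. The graph $\LL_\ell(G)$ is simple \cite{JW}, and the two sides partition the neighbourhood of the link into sets of sizes $\deg(v_\ell)-1$ and $\deg(v_0)-1$. Borrowing a word from train tracks, we call this partition the \emph{switch} at the link. The \emph{trace} of an arc or a cycle of $G$ is the walk in $\LL_\ell(G)$ obtained by shunting an $\ell$-arc along it.

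A \emph{branch vertex} has degree at least $3$. A \emph{thread} is a link of positive length whose ends are branch vertices and whose inner vertices have degree $2$. It is \emph{closed} if its ends coincide, and \emph{open} otherwise. An \emph{$\ell$-thread} is a thread of length $\ell$.

\begin{obs}\label{obs:pal}
If $A$ is an $\ell$-arc and $\ell\ge1$, then the common initial segment of $A$ and $A^{-1}$ has length less than $\ell/2$. So does their common final segment.
\end{obs}
\begin{proof}
Otherwise the middle edge of $A$ is its own reverse, or $A$ backtracks at its middle vertex.
\end{proof}

\begin{obs}\label{obs:merge}
Let $\alpha$ be a $k$-arc of a leafless graph, where $1\le k\le\ell$. If all $\ell$-arcs beginning with $\alpha$ have the same last edge, then none of them has a branch vertex at a position in $[k,\ell-1]$.
\end{obs}
\begin{proof}
Suppose that one of them, $P$, does, and let $j$ be the largest such position. Some $\ell$-arc follows $P$ up to position $j$ and then leaves it. It has the same last edge as $P$, so the two arcs merge at a position in $[j+1,\ell-1]$. The vertex there is a branch vertex, a contradiction.
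\end{proof}

\section{Hardness for $\ell\ge3$}

In this section $\ell\ge3$. We build graphs that occur as a component of a link or path graph in exactly two ways, each of which forces certain stars to be components as well. The two ways differ by moving pendant paths between alternate vertices. This idea underlies the pairs of bipartite type in \cite{AEHJ}.

\subsection{Cycles with pendant trees}

For rooted trees $F$ and $F'$, let $F+F'$ be obtained by identifying their roots. Every rooted tree is uniquely a sum of \emph{limbs}, that is, of rooted trees whose root has degree $1$. The \emph{path tree} of a rooted graph has as nodes the paths starting at the root; the children of a path are its extensions by one edge.

Let $N\ge5$, and take indices $i$ modulo $N$. For disjoint connected rooted graphs $X_i$, let $C(X_i)_i$ be obtained from a cycle $c_0c_1\dots c_{N\ell-1}$ by identifying the root of $X_i$ with $c_{i\ell}$ for each $i$.

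\begin{lem}\label{lem:compute}
Suppose that the path tree $F_i$ of each $X_i$ has height less than $\ell$. Then the $\ell$-path graph of $C(X_i)_i$ is the disjoint union of $C(F_i+F_{i+1})_i$ and the graphs $\PP_\ell(X_i)$.
\end{lem}
\begin{proof}
An $\ell$-path that uses an edge of the cycle but does not lie in the cycle consists of a nontrivial path $R$ from the root of some $X_i$, continued along the cycle in one of two directions. Its end on the cycle has degree $2$. So its neighbours correspond to the parent and the children of $R$ in $F_i$. This gives two copies of $F_i$, rooted at $c_{(i-1)\ell}\dots c_{i\ell}$ and at $c_{i\ell}\dots c_{(i+1)\ell}$. The remaining $\ell$-paths lie in the cycle or in some $X_i$.
\end{proof}

To prove a converse we first find a long path in the root. Put $q:=7\ell^2$. Since $q\ge(2\ell+2)(2\ell+1)$, a path of length $q$ has a subpath of length $2\ell$ avoiding any prescribed set of at most $2\ell+1$ vertices.

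\begin{lem}\label{lem:long}
There is an integer $r=r(\ell)$ with the following property. Let $M$ be a component of $\LL_\ell(G)$ or $\PP_\ell(G)$ that contains a path $L_1\dots L_r$ of vertices of degree at most $3$. Then $M$ contains the trace of a path of $G$ of length $q$.
\end{lem}
\begin{proof}
Let $W\subseteq G$ be the union of $L_1,\dots,L_r$. An end of some $L_i$ has at most $\ell$ neighbours on $L_i$ and at most $3$ elsewhere. Every edge of $W$ not in $L_1$ joins two such ends. So $W$ is connected and has maximum degree at most $\ell+3$. It has at least $r$ links of length $\ell$, so for large $r$ it contains a path $Q$ of length $q$.

Let $Q'$ be a subpath of $Q$ of length $2\ell$ disjoint from $L_1$. The first $L_i$ that meets $Q'$ does so only in its newly added end. It can therefore be shunted, through paths if it is a path, into the longer half of $Q'$. Hence $M$ contains the trace of $Q$.
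\end{proof}

\begin{lem}\label{lem:rigid}
Let $M=C(E_i)_i$, where the $E_i$ are rooted trees of height less than $\ell$. Suppose that the cycle $Z$ of $M$ has $r$ consecutive vertices of degree at most $3$. Let $G$ be connected, and let $M$ be a component of $\LL_\ell(G)$ or $\PP_\ell(G)$. Then $G\cong C(X_i)_i$, where the path trees $F_i$ of the $X_i$ satisfy $F_i+F_{i+1}\cong E_i$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:long}, $M$ contains the trace of a path $Q=v_0\dots v_q$ of $G$.

\medskip\noindent{\bf Claim 1.} \emph{The trace of every cycle $O$ of length more than $\ell$ is $Z$. In the case of $\LL_\ell(G)$, this holds for every cycle $O$.}

Let $R:=O$ if $O$ has at most $2\ell+1$ vertices. Otherwise let $R$ be a subpath of $O$ of length $2\ell$. Take a subpath $Q'$ of $Q$ of length $2\ell$ disjoint from $R$, and a shortest path from $Q'$ to $R$. Extend the latter by $\ell$ steps in $Q'$ and $\ell$ steps in $R$. The result is an arc, and is a path if $O$ has length more than $\ell$. So the trace of $O$ lies in $M$. This trace is a cycle of the same length as $O$, and the claim follows.

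\medskip
In the case of $\LL_\ell(G)$, Claim~1 shows that $G$ has no cycle of length at most $\ell$, so $\LL_\ell(G)=\PP_\ell(G)$. We may thus work in $\PP_\ell(G)$.

\medskip\noindent{\bf Claim 2.} \emph{$G$ has a cycle of length more than $\ell$.}

Suppose not. Put $Q_j:=v_j\dots v_{j+\ell}$. The $Q_j$ form a path of $M$, and the $E_i$ have height less than $\ell$. So $Q_j\in Z$ for $\ell\le j\le q-2\ell$.

Let $2\ell\le j\le6\ell$. If $v_jv_{j+1}$ lies on a cycle, then some path other than this edge, with no inner vertex on $Q$, joins vertices $v_a$ and $v_b$ with $a\le j<b$. With $v_a\dots v_b$ it forms a cycle of length at most $\ell$. We obtain two paths from $v_{a-\ell}$ to $v_{b+\ell}$, whose traces are different paths of length at most $2\ell$ with the same ends. Then $M$ has a cycle of length at most $4\ell<N\ell$, which is false. So $v_jv_{j+1}$ is a bridge.

Consequently, if $2\ell<j\le6\ell$ and $v_j$ is a branch vertex, then $v_j$ has a neighbour outside $Q$, and $Q_j$ is a branch vertex of $M$. Branch vertices on $Z$ are at least $\ell$ apart. So for some $j\in[3\ell,4\ell]$, all inner vertices of $Q_j$ have degree $2$ in $G$. Since the edges of $Q_j$ are bridges, $G-V(Q_j)$ consists of a part attached at $v_j$ and a part attached at $v_{j+\ell}$, at distance $\ell+2$ in $G$. Every $\ell$-path other than $Q_j$ meets exactly one part, and two adjacent such paths meet the same part. Thus $Q_j$ separates $Q_{j-1}$ from $Q_{j+1}$ in $M$. But all three lie on $Z$. This proves the claim.

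\medskip
A cycle is determined by its trace. So $G$ has exactly one cycle $O$ of length more than $\ell$, and its length is $N\ell$. Each component of $G-E(O)$ meets $O$ in exactly one vertex, since otherwise there would be a second cycle of length more than $\ell$. Number $O$ so that $c_{i\ell}\dots c_{(i+1)\ell}$ is the root of $E_i$. If $c_j$ is a branch vertex of $G$, then $c_j\dots c_{j+\ell}$ is a branch vertex of $M$, so $\ell$ divides $j$. Hence $G=C(X_i)_i$ for some $X_i$. A path of length $\ell$ from the root of $X_i$ would give a path of length $\ell$ in $M$ with only its first vertex on $Z$. There is no such path, so Lemma~\ref{lem:compute} applies.
\end{proof}

\noindent{\bf Remark.} Read literally, the definition in \cite{BH} joins any two $\ell$-paths whose union is a cycle of length $\ell+1$. The proofs above apply unchanged to this variant, since Claim~1 excludes such cycles.

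\subsection{The reduction}

Let $A$ be a path of length $2$ rooted at an end. For $p\ge2$, let $B_p$ be a path of length $\ell-2$ rooted at one end, with $p$ leaves attached to the other end. These are pairwise non-isomorphic limbs of height less than $\ell$. Neither $A$ nor $B_p$ contains an $\ell$-path, while
\[
\PP_\ell(A+B_p)\cong K_{1,p}.
\]

A \emph{gadget} consists of an even $N\ge6$, a set of \emph{marked} indices modulo $N$, and a \emph{label} $p(i)\ge2$ for each marked $i$. We require $r+1$ consecutive indices to be unmarked. For $\beta\in\{0,1\}$, let $F_i^\beta$ have the limb $A$ if $i\equiv\beta\pmod2$, the limb $B_{p(i)}$ if $i$ is marked, and no other limb. Put
\[
G(\beta):=C(F_i^\beta)_i,\qquad M:=C(F_i^\beta+F_{i+1}^\beta)_i .
\]
The graph $M$ does not depend on $\beta$. By Lemma~\ref{lem:compute}, $\LL_\ell(G(\beta))=\PP_\ell(G(\beta))$ consists of $M$ and one star $K_{1,p(i)}$ for each marked $i\equiv\beta\pmod 2$.

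\begin{lem}\label{lem:two}
If $G$ is connected and $\LL_\ell(G)$ or $\PP_\ell(G)$ has a component isomorphic to $M$, then $G\cong G(0)$ or $G\cong G(1)$.
\end{lem}
\begin{proof}
Take $X_i$ and $F_i$ from Lemma~\ref{lem:rigid}. Fix a limb, and let $f_i$ be its multiplicity in $F_i$. The sums $f_i+f_{i+1}$ are prescribed. For a limb other than $A$, one of these sums is $0$, which determines every $f_i$. For $A$, all sums are $1$, so the $f_i$ alternate. Hence there is $\beta$ with $F_i\cong F_i^\beta$ for all $i$.

It remains to show that $X_i$ is a tree. Let $Y$ be a component of $X_i$ minus its root. Each edge from the root to $Y$ gives a limb of $F_i$, and every vertex of $Y$ is the end of a path in this limb. So $|V(Y)|=2$ if the limb is $A$, and $|V(Y)|\ge3$ if it is $B_p$. As $F_i$ has at most one limb of each kind, only one edge joins the root to $Y$. Any two nodes of $A$ or $B_p$ are siblings or lie on a common path from the root, so they are paths with different ends. The limb is thus a spanning tree of $Y$ together with the root. Any further edge in $Y$ would give a further path from the root, so there is none.
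\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:det}, and of Theorem~\ref{thm:rec} for $\ell\ge3$]
A minimal root of an $n$-vertex graph is the union of its $n$ links or paths of length $\ell$. Such a root, with an isomorphism, certifies membership in NP.

Consider a system of equations in $0/1$ variables, where the $j$th equation ($j\ge1$) says that a sum of $w_j$ literals $x$ or $1-x$ equals $1$. Assume that every variable occurs, and that no equation contains both $x$ and $1-x$. For each variable $x$ take a gadget, with graphs $G_x(\beta)$ and $M_x$, using a different $N$ for each variable. For each literal of $x$ in the $j$th equation, mark two indices of opposite parity with labels $2j$ and $2j+1$. Give the label $2j$ to the index whose parity is the value of $x$ making the literal $1$. So this literal contributes to $\LL_\ell(G_x(\beta))$ a star $K_{1,2j}$ if it equals $1$ at $x=\beta$, and a star $K_{1,2j+1}$ otherwise.

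Let $H$ be the disjoint union of all $M_x$ and, for each $j$, one copy of $K_{1,2j}$ and $w_j-1$ copies of $K_{1,2j+1}$. It can be built in polynomial time. If $(\beta_x)$ is a solution, then the disjoint union of the $G_x(\beta_x)$ is a root of $H$ of both kinds. It is minimal because all its vertices and edges lie on $\ell$-paths. Different solutions give non-isomorphic roots, as $G_x(0)$ and $G_x(1)$ produce different stars.

Conversely, by Lemma~\ref{lem:two}, a root of $H$ of either kind has a component $G_x(\beta_x)$ for each $x$. The stars that these produce are components of $H$. So at most one literal of the $j$th equation equals $1$, and at most $w_j-1$ equal $0$. Thus $(\beta_x)$ is a solution, and a minimal root has no other component. Hence the minimal roots of $H$ are in bijection with the solutions.

For systems of equations $x+y+z=1$, deciding solvability is NP-complete \cite{Sc}, and counting solutions is \#P-complete \cite{CH}. This gives the claims on recognition and counting. Finally, take one new variable $t$, and replace each such equation by $x+y+z+(1-t)=1$. The new system has the all-zero solution. It has another if and only if the original system is solvable.
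\end{proof}

\section{Recognising $2$-link graphs}

Here we complete the proof of Theorem~\ref{thm:rec}. The first lemma finds the switch at a thread of a uniform subdivision, and will be used again in Section~\ref{sec:leafless}. In all our algorithms the input is the abstract graph $H$, and the root $G$ appears only in the analysis.

\begin{lem}\label{lem:thread}
Let $\ell\ge2$. Suppose that every edge of $G$ lies on an $\ell$-thread or, if $\ell=2$, joins a leaf to a branch vertex. Let $L$ be an open $\ell$-thread, and let $H$ be its component in $\LL_\ell(G)$. From $H$ and its vertex $L$ one can compute in polynomial time a list that contains the switch at $L$, up to an automorphism of $H$ that fixes all threads and all neighbours of closed threads.
\end{lem}
\begin{proof}
The threads are the branch vertices of $H$. Suppose that two edges at a branch vertex of $G$ lie on threads $T$ and $T'$. The $\ell-1$ links passing through this pair of edges are the inner vertices of a path from $T$ to $T'$, or of a cycle if $T=T'$. Call it a \emph{connector}. The connectors show which threads are closed and which threads share an end. They also show which open threads are \emph{parallel}, that is, share both ends.

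Every neighbour of $L$ is a leaf of $H$ or lies on a connector. The leaves can be permuted, so it suffices to guess how many lie on each side. The two connectors to a thread parallel to $L$ start on different sides and can be exchanged.

Let $u$ and $v$ be the ends of $L$. Every remaining thread $T$ joined to $L$ has exactly one of $u,v$ as an end, and this decides the side of its connectors. One entry of the list covers the case that no such $T$ has the end $u$. Otherwise guess one, $T_0$, that does. If $T_0$ is open with other end $w$, and some thread joins $v$ to $w$, guess such a thread $T_1$. Then $T$ has the end $u$ if and only if it equals or shares an end with $T_0$, and is neither equal nor parallel to $T_1$.
\end{proof}

Let $G$ be connected and contain a $3$-link. For an edge $uv$, let $S(u,v)$ be the set of $2$-links with middle vertex $u$ and an end $v$. Then
\begin{equation}\label{eq:nbr}
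\text{the neighbourhood of $xuy$ in $\LL_2(G)$ is the disjoint union } S(x,u)\cup S(y,u).
\end{equation}
Call an edge \emph{internal} if neither end is a leaf. The internal edges form a connected graph, and a $2$-link is isolated if and only if it has no internal edge. So by \eqref{eq:nbr}, $\LL_2(G)$ consists of one nontrivial component $H$ and some isolated vertices.

\begin{lem}\label{lem:grow}
From $H$ and its subsets $S(u,v)$ and $S(v,u)$ for one internal edge $uv$, one can compute in polynomial time the graph $G$ and an isomorphism from the nontrivial component of $\LL_2(G)$ to $H$.
\end{lem}
\begin{proof}
We assign vertices of $H$ to $2$-links, so that some isomorphism $\varphi$ always agrees with all assignments made. Use the members of $S(u,v)$ as names for the edges $ux$ with $x\ne v$, and assign them to the links $vux$. Do the same for $S(v,u)$.

We now \emph{process $u$ from $v$}. By \eqref{eq:nbr}, each $S(x,u)$ is obtained by removing $S(v,u)$ from the neighbourhood of $vux$. For distinct $x,y\ne v$ with $S(x,u)\cup S(y,u)\ne\emptyset$, assign to $xuy$ any unassigned vertex $z$ with this neighbourhood. One such vertex is $\varphi(xuy)$. Transposing it with $z$ is an automorphism of $H$ that fixes all assigned vertices, so $\varphi$ can be adjusted to agree. Next process $v$ from $u$ in the same way.

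Whenever $w$ has been processed and $wx$ is an edge, we know $S(x,w)$. If it is empty, then $x$ is a leaf. If its members are assigned, then $x$ has been processed, and the assignments tell us which vertex it is. Otherwise $x$ is new. We then know $S(w,x)$ as well, so we can name the edges at $x$ and process $x$ from $w$. This reaches every vertex that is not a leaf.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rec} for $\ell\le2$]
Here $\LL_\ell(G)=\PP_\ell(G)$. The case $\ell=0$ is trivial, and the case $\ell=1$ is in \cite{Le,Ro}. Let $\ell=2$, and let $G$ and $H$ be as above. We show that polynomially many guesses supply the input of Lemma~\ref{lem:grow}.

Suppose that $G$ has adjacent branch vertices $u$ and $v$. Then $S(v,u)$ is the common neighbourhood of any two members of $S(u,v)$, and conversely. So we guess four vertices. Otherwise some internal edge $uv$ has $\deg(u)=2$. For any such edge, $S(u,v)$ is a single link $z$, and $S(v,u)$ is a side of $z$. If some vertex of degree $2$ has a neighbour of degree at most $2$, take it as $u$. Then one side of $z$ has at most one member, and we guess it. In the remaining case Lemma~\ref{lem:thread} applies to $z$.

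Run the algorithm of Lemma~\ref{lem:grow} for every guess, and keep the outputs whose isomorphism is valid. This lists all connected $G$ for which $\LL_2(G)$ is $H$ together with isolated vertices. Let $i(H)$ be the least number of isolated vertices that occurs, with $i(H)=\infty$ if the list is empty. An isolated vertex is itself a $2$-link graph. So a graph is a $2$-link graph if and only if it has at least $\sum_H i(H)$ isolated vertices, where $H$ ranges over its nontrivial components.
\end{proof}

\section{Leafless roots}\label{sec:leafless}

In this section $\ell\ge2$, $G$ is connected and leafless, and $H\cong\LL_\ell(G)$. We guess the switches at $\ell$ consecutive vertices of $H$, compute all other switches from them, and then read off $G$.

The algorithm stores switches at some vertices of $H$, which we call \emph{known}. We identify $H$ with $\LL_\ell(G)$ by an isomorphism under which all stored switches are correct. An automorphism of $H$ is \emph{harmless} if it fixes every known vertex and preserves each of its sides. We may compose the identification with a harmless automorphism at any time.

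A direction of a known link is specified by naming its forward side. The algorithm can shunt such a link. If the new link is known, its direction is the one that has the old link on the backward side. So shunting can be followed for as long as the links are known.

\subsection{The initial switches}

Closed $\ell$-threads carry extra symmetries, so we deal with them first.

\begin{lem}\label{lem:closed}
In polynomial time one can find the vertices of $H$ that are closed $\ell$-threads, together with switches at them that are all correct under one identification of $H$ with $\LL_\ell(G)$.
\end{lem}
\begin{proof}
A closed $\ell$-thread $y$ is a branch vertex of $H$ lying on an $\ell$-cycle whose other vertices have degree $2$. Conversely, such a cycle is the trace of a $2\ell$-arc whose halves are both the link $y$. This arc must have the form $CC$, and the degrees show that $C$ is a closed thread. So these vertices can be found.

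Let $y$ be a closed $\ell$-thread with end $u$ and directions $C$ and $C^{-1}$. For a neighbour $z$ of $y$, let $W(z)$ be the set of heads of the $\ell$-arcs of $H$ that begin with $y,z$. Suppose that $z$ arises by adding the edge $f$, directed away from $u$. The inner vertices of $y$ have degree $2$, so along such an arc the shunting never changes direction. Hence $W(z)$ is the set of links that begin with $f$. If different edges $f$ and $f'$ give the same set, then every $\ell$-arc beginning with $f$ ends with $f'^{-1}$. By Observation~\ref{obs:merge}, $f$ and $f'$ are then the end edges of a closed $\ell$-thread. So the neighbours with equal sets $W(z)$ form classes of three kinds.

\textbf{(a)} Two neighbours lie on the $\ell$-cycle through $y$, one on each side. Reflecting the cycle exchanges them.

\textbf{(b)} For each other closed $\ell$-thread $y'$ at $u$, four neighbours start paths to $y'$ whose inner vertices have degree $2$. These paths correspond bijectively to the pairs consisting of a side of $y$ and a side of $y'$. They can be permuted arbitrarily.

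\textbf{(c)} Each remaining edge $f$ at $u$ gives two neighbours, one on each side. Whenever a link can be directed so that it ends with $f^{-1}$ followed by the first $j\ge1$ edges of $C$, replace these edges by the first $j$ edges of $C^{-1}$, and vice versa. Do this at both ends if both qualify. This rule is an involution on $\ell$-links and on $(\ell+1)$-links, and it commutes with taking initial and final $\ell$-links. So it is an automorphism of $H$. It exchanges the two neighbours, and fixes all closed $\ell$-threads and all their other neighbours.

Thus we may split the classes in (a) and (c) evenly in any way, and choose any bijections in (b).
\end{proof}

At a link that is not a thread, the switch can be guessed from distances.

\begin{lem}\label{lem:list}
For each vertex $L$ of $H$ one can compute in polynomial time a list that contains the switch at $L$, provided that $L$ is not a thread.
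\end{lem}
\begin{proof}
If an end of $L$ has degree $2$, then one side is a single vertex. Otherwise $L$ has an inner branch vertex. Direct $L$ so that its first and last inner branch vertices are at positions $t'$ and $\ell-t$ with $t\le t'$. Then $2t\le\ell$. Let $L^*$ be an $\ell$-arc that follows $L$ to position $\ell-t$ and then leaves it. By Observation~\ref{obs:pal}, $L^*$ and $L$ are different links. Let $X$ be the set of neighbours of $L$ at distance at most $2t-1$ from $L^*$ in $H-L$. We show that $X$ differs from the backward side of $L$ in at most $2\ell$ vertices. It then suffices to guess $t$, $L^*$ and this difference.

Let $z$ be a backward neighbour whose new edge is not an edge of $L$. Shunt $z$ backward $t-1$ times, and then forward $t$ times to $L^*$. All links before $L^*$ contain the new edge, so they differ from $L$. Thus $z\in X$.

Let $z$ be a forward neighbour whose new edge is not an edge of $L^*$, and suppose that $z\in X$. Then at most $2t$ shunts, the first of them forward, lead from $L$ to $L^*$ or its reverse without returning to $L$. Let the \emph{offset} be the number of forward shunts minus the number of backward shunts so far. It never exceeds $\ell$. The new edge is eventually lost, so the offset returns to $0$. At offsets in $[1,t'-1]$ there is only one backward shunt. So, to avoid $L$, the offset must reach $t'$ before returning to $0$. This forces $t=t'$, and the walk consists of $t$ forward and $t$ backward shunts. Hence the final arc shares its last $\ell-t$ edges with $L$. This is false for $L^*$ by construction, and for the reverse of $L^*$ by Observation~\ref{obs:pal}. So $z\notin X$.

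At most $\ell$ neighbours on each side are not covered by these two cases.
\end{proof}

\subsection{Extending the switches}

From now on all closed $\ell$-threads are known. To \emph{learn} an arc is to make all $\ell$-links containing it known.

Let $\mu$ be an $m$-arc with $m<\ell$. Its \emph{nodes} are the arcs of length in $[m+1,\ell]$ that begin with $\mu$ or $\mu^{-1}$. They form a forest, in which the ancestors of a node are its initial segments. Nodes of length $m+1$ are \emph{stems}, and nodes of length $\ell$ are \emph{tips}. Two different stems are \emph{opposite} if one begins with $\mu$ and the other with $\mu^{-1}$. When $m=0$, any two different stems are opposite. A \emph{chart} of $\mu$ consists of
\begin{itemize}
\item an abstract copy of this forest, with the relation of being opposite, and
\item for each tip, the vertex of $H$ that it occupies and one known vertex on its backward side.
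\end{itemize}
A vertex of $H$ is occupied by two tips exactly when they are reverses of each other.

The next lemma is the main step in the proof of Theorem~\ref{thm:leafless}.

\begin{lem}\label{lem:core}
Given a chart of $\mu$, one can learn $\mu$ in polynomial time, provided that:
\begin{itemize}
\item[\bf(i)] if $a\mu b$ is a known link with $|a|,|b|\ge1$, then all links containing $a\mu$ are known, or all links containing $\mu b$ are known;
\item[\bf(ii)] every link with two occurrences of $\mu$, at least one of them inner, is known.
\end{itemize}
\end{lem}
\begin{proof}
Put $h:=\ell-m$. If $h=1$, the links containing $\mu$ are the tips, and the backward side of a tip consists of the opposite tips. So let $h\ge2$.

\medskip\noindent{\bf Products.}
A \emph{placed link} is an $\ell$-link with a chosen occurrence of $\mu$, written $a\mu b$. It is \emph{inner} if the occurrence is inner. Otherwise we identify it with a tip. Let $s$ and $s'$ be opposite stems, beginning with $\mu$ and $\mu^{-1}$ respectively. Their \emph{product} $\Pi$ is the graph on the placed links $a\mu b$ such that $\mu b$ begins with $s$ if $|b|\ge1$, and $(a\mu)^{-1}$ begins with $s'$ if $|a|\ge1$. Its edges are the shunts that keep the chosen occurrence. This is a finite part of a horocyclic product of two trees, as in Diestel and Leader \cite{DL}.

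The neighbours in $\Pi$ of an inner vertex correspond bijectively to its neighbours in $H$. The tips of $\Pi$ have degree $1$, and form two \emph{classes}, one for each stem. Each shunt changes $|a|$ by one. This gives the following facts.
\begin{itemize}
\item[\bf(D1)] Tips in different classes are at distance $h$, and are joined by a unique shortest path. An inner vertex $a\mu b$ lies on this path whenever the tips begin with $\mu b$ and $(a\mu)^{-1}$.
\item[\bf(D2)] Tips in the same class that share exactly their first $\ell-t$ edges are at distance $2t$. The shortest paths between them correspond to the nodes of length $m+t$ that begin with the other stem.
\end{itemize}
Once all products have been located in $H$, we have learned $\mu$. Indeed, the switch at an inner placed link is read from its product, and the backward side of a tip consists of its neighbours in the products.

\medskip\noindent{\bf An auxiliary graph.}
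Let $B$ be the set of vertices occupied by tips. By (i), the known inner placed links are exactly those reached from a known tip by $j$ backward shunts through known links, where $0<j<h$. So we can list them, each as a vertex of $H$ with the position of its occurrence. Build a graph $H^*$ on these placed links and the unknown vertices outside $B$, as follows.

Let $x$ be a listed placed link, and let $y$ be a neighbour of its link in $H$. The stored switch gives the position of the occurrence in $y$. If it is inner, join $x$ to the resulting placed link when $y$ is known, and to $y$ itself when $y$ is unknown; in the latter case $y\notin B$ by (ii). If it is not inner, attach to $x$ a new pendant vertex that stands for this edge to $y$. Next, keep all edges of $H$ between unknown vertices outside $B$. Finally, for each edge $zy$ at such a vertex $z$ that is not yet represented, attach to $z$ a new pendant vertex that stands for this edge to $y$. Label each new pendant vertex by its $y$ and, if $y$ is known, also by the side of $y$ on which the edge lies.

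By (ii), an unknown inner placed link has only one occurrence of $\mu$. So we may identify it with its link, and each of its edges is represented in $H^*$ exactly once. It follows that every product is a component of $H^*$, with its tips as the labelled vertices. Two different tips have the same label only if they are unknown and are reverses of each other.

An abstract labelled copy of each product $\Pi$ can be built from the chart. We can find a label-preserving isomorphism from it to a given component of $H^*$, if there is one, in polynomial time. To do so, colour each vertex $x$ of either graph by its label, if any, and by the set of triples $(\lambda,\lambda',i)$ with the following property: for some vertices labelled $\lambda$ and $\lambda'$, $x$ is the only vertex at distance $i$ from the first and $h-i$ from the second. In $\Pi$ these sets are nonempty by (D1), and each triple belongs to at most four vertices. So the colour classes have size at most $4$. Isomorphisms of graphs with colour classes of bounded size can be found in polynomial time \cite{FHL}.

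We locate the products one at a time. For each we choose a label-preserving isomorphism $\theta$ to a component of $H^*$, and show that it becomes the true location after a harmless automorphism. This automorphism will fix $B$ and the products located earlier, so the chart and $H^*$ remain valid.

\medskip\noindent{\bf Case 1: no tip of $\Pi$ is known.}
By (i), no vertex of $\Pi$ is known. Choose $\theta$ so that its image has not been used before and contains no known placed link. This is possible, as $\Pi$ itself qualifies. The unlabelled vertices of $\Pi$ and of $\theta(\Pi)$ form components of $H-B$ that have no known vertex and no known neighbour. The map $\theta$ respects their attachments to $B$. So $\theta$, together with $\theta^{-1}$ if the two components differ, extends by the identity to the required automorphism.

\medskip\noindent{\bf Case 2: some tip $Q$ of $\Pi$ is known.}
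Choose any $\theta$. A pendant vertex with the label of $Q$ is attached to a placed link obtained by shunting $Q$ backward. So the image of $\theta$ is a product $\Pi'$ containing $Q$. For every tip $P$ of $\Pi$ we have $\theta P\in\{P,P^{-1}\}$, and $\theta P=P$ if $P$ is known. Let $\mathcal Q$ be the class of $Q$, and let $\mathcal P$ and $\mathcal P'$ be the other classes of $\Pi$ and $\Pi'$.

\medskip\noindent{\bf Claim 1.} \emph{$\Pi'=\Pi$.}

Otherwise $\mathcal P$ and $\mathcal P'$ are disjoint. Let $P\in\mathcal P$. Since $P$ is not a tip of $\Pi'$, we have $\theta P=P^{-1}$. Also $P^{-1}\notin\mathcal Q$, since otherwise $P$ and $P^{-1}$ would have the same image. So $P^{-1}\in\mathcal P'$ for every $P\in\mathcal P$, and all members of $\mathcal P$ have the same last edge. By Observation~\ref{obs:merge}, $P$ has no branch vertex at a position in $[m+1,\ell-1]$.

If $m\ge1$, then $P$ and $P^{-1}$ share exactly their first $m$ edges. So $P$ has a branch vertex at position $\ell-m$, and $\ell-m>m$ by Observation~\ref{obs:pal}. This is a contradiction. If $m=0$, then $\mu$ has at least three stems and is a branch vertex. So $P$ is a closed $\ell$-thread and is known, contradicting $\theta P\ne P$.

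\medskip\noindent{\bf Claim 2.} \emph{If $P\in\mathcal P$ and $\theta P\ne P$, then $\theta P\in\mathcal Q$.}

Suppose that $\theta P=P^{-1}\in\mathcal P$. Let $\alpha$ be the common initial segment of $P$ and $P^{-1}$. Then $m<|\alpha|<\ell/2$, and $P=\alpha\gamma\alpha^{-1}$ for a closed arc $\gamma$ such that $\gamma\gamma$ is an arc. Let $P'\in\mathcal P$ consist of the first $\ell$ edges of $\alpha\gamma\gamma\gamma\cdots$. It shares exactly its first $\ell-|\alpha|$ edges with $P$, so the two are at distance $2|\alpha|$.

The tips $P$ and $P^{-1}$ part at position $|\alpha|<m+h/2$. So by (D2), no tip in $\mathcal Q$ is joined to $Q$ by a unique shortest path of length $h$. By (D1), it follows that $\theta P'\in\mathcal P$. This tip is at distance $2|\alpha|$ from $P^{-1}$, so it shares its first $\ell-|\alpha|>|\alpha|$ edges with $P^{-1}$. The tip $P'$ shares only $\alpha$ with $P^{-1}$. Hence $\theta P'=P'^{-1}$, and $P'^{-1}$ begins with $\alpha$. Then $P'=\alpha\gamma\alpha^{-1}=P$, a contradiction.

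\medskip\noindent{\bf Claim 3.} \emph{$\theta$ fixes every known inner vertex $x=a\mu b$ of $\Pi$.}

By (i) and symmetry, assume that all links containing $a\mu$ are known. Claim~2 holds for any choice of the known tip $Q$, so let $Q$ begin with $(a\mu)^{-1}$. Let $P$ be a tip beginning with $\mu b$. Then $x$ lies on the unique shortest path from $Q$ to $P$, at distance $|b|$ from $Q$. If $\theta P=P$, we are done.

Otherwise $\theta P$ is an unknown tip in $\mathcal Q$, joined to $Q$ by a unique shortest path of length $h$. By (D2), it shares its first $m+h/2$ edges with $Q$. Being unknown, it does not begin with $(a\mu)^{-1}$. So $|a|>h/2$ and $|b|<h/2$. By (D2) again, only one node of length $m+h/2$ begins with the stem of $P$. Hence the shortest paths from $Q$ to $P$ and from $Q$ to $\theta P$ have the same first $h/2$ edges. Thus $\theta x=x$.

\medskip
By Claims~1 and~3, $\theta$ permutes the unknown inner vertices of $\Pi$, and sends every other vertex of $\Pi$ to one with the same link. So this permutation extends by the identity to an automorphism of $H$. It fixes the neighbour in $\Pi$ of each known tip. At a known inner vertex of $\Pi$, one side consists of known links by (i), so both sides are preserved. The automorphism is therefore harmless.
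\end{proof}

Condition (ii) may fail when $G$ has short cycles. We secure it by learning longer arcs first. A \emph{view} of an arc $\sigma$ is a chart of $\sigma$ together with, for each node $P$ that is not a tip, a known directed link that ends with $P$.

\begin{lem}\label{lem:learn}
Let $\sigma$ be an $m$-arc, where $m<\ell$, that has no inner occurrence in a closed $\ell$-thread. Suppose that every known link is a closed $\ell$-thread or contains a learned arc of length at most $m+1$. Then, given a view of $\sigma$, one can learn $\sigma$ in polynomial time.
\end{lem}
\begin{proof}
A \emph{return} is a node of length less than $\ell$ that ends with $\sigma$ or $\sigma^{-1}$. A node $P$ other than a tip is a return if and only if the reverse of its directed link in the view is a tip. In this case the return $P^{-1}$ is the ancestor of length $|P|$ of that tip. So we can find all returns and their reverses.

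Use Lemma~\ref{lem:core} to learn the returns in order of decreasing length, and then $\sigma$. Let $\mu$ be the current arc. If it is a return, the descendants of $\mu$ and $\mu^{-1}$ give its chart. Harmless automorphisms keep these charts valid up to renaming sibling tips, since the tips below a node of length $\ell-1$ form the forward side of a known link.

Two occurrences of $\mu$, one of them inner, span a return longer than $\mu$. This gives (ii). For (i), let $a\mu b$ be known, with $|a|,|b|\ge1$. It is not a closed $\ell$-thread. So it contains a learned arc $\tau$ that has length at most $m+1$ or is a return. If $\tau$ lies in $a\mu$ or $\mu b$, we are done. Otherwise $\tau$ extends this occurrence of $\mu$ on both sides, so it is a return. Its part from the tail of $\mu$ onwards is a return longer than $\mu$, and lies in $\mu b$. This gives (i).
\end{proof}

\subsection{Recovering the root}

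A \emph{seed} is a $(2\ell-1)$-arc of $G$ whose middle edge does not lie on a closed $\ell$-thread. Its trace has $\ell$ vertices, counted with repetition.

\begin{lem}\label{lem:seed}
Given the switches from Lemma~\ref{lem:closed}, the trace of a seed $R$, and the switches along this trace, one can make every vertex of $H$ known in polynomial time.
\end{lem}
\begin{proof}
Let $e$ be the middle edge of $R$. The segments of $R$ of length $\ell$ are learned. For $m=\ell-1,\dots,1$ in turn, we learn each segment $\sigma$ of $R$ of length $m$ that includes the middle edge.

Let $f\sigma$ be the extension of $\sigma$ along $R$ by one edge at its tail. It has been learned, and the trace contains an $\ell$-arc ending with $f\sigma$. Shunt this arc forward up to $\ell-m$ times in all possible ways. Before the last step the links contain $f\sigma$, and so are known. This gives the part of a view that begins with $\sigma$. The part beginning with $\sigma^{-1}$ is obtained from $R^{-1}$ in the same way. Every known link other than a closed $\ell$-thread contains a learned segment of $R$ of length at most $m+1$. So Lemma~\ref{lem:learn} applies. At the end, $e$ has been learned.

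Next we learn the vertices of $G$. Suppose that we have a directed link $A$ with last edge $wu$, and that all links containing $wu$ are known. At first we take $wu=e$. Shunting $A$ forward up to $\ell$ times gives the nodes of the $0$-arc $u$ that do not begin with $uw$. After $\ell-1$ of these shunts the link begins with $wu$, so its reverse ends with $uw$. Shunting this reverse forward up to $\ell-1$ times gives the remaining nodes. So we have a view of $u$.

If $u$ is a branch vertex, learn it by Lemma~\ref{lem:learn}. If $\deg(u)=2$, then each unknown link containing $u$ is a tip, and its backward side is the single vertex given in the chart. In both cases the view supplies, for each neighbour $v$ of $u$, a directed link with last edge $uv$, from which we continue. We use each directed link as $A$ at most once. Since $G$ is connected, every vertex is learned after polynomially many steps.
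\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:leafless}]
The $\ell$-link graph of a connected leafless graph is connected \cite{JW}. So the components of a leafless root correspond to those of its link graph. In particular, leafless roots of $H$ are connected, and the last statement follows from (1). Let $G$ be a leafless root of $H$.

Suppose first that all switches are known. Then we can follow every shunt. For $\ell$-arcs $A$ and $A'$, some sequence of $\ell$ forward shunts leads from $A$ to the reverse of $A'$ if and only if $A$ and $A'$ have the same head and different last edges. Since $G$ is leafless, the equivalence relation generated by these pairs is that of having the same head. Its classes are the vertices of $G$, and single shunts give the edges of $G$. The heads met in $\ell$ backward shunts of $A$ spell out $A$. So we obtain $G$ and an isomorphism from $\LL_\ell(G)$ to $H$.

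\textbf{(1)} Apply Lemma~\ref{lem:closed}. If $G$ has no thread other than closed $\ell$-threads, then all unknown vertices of $H$ have degree $2$, and their switches are forced. This gives one candidate.

If $G$ has a thread of length other than $\ell$, take a seed with its middle edge on this thread. No link in its trace is a thread, so Lemma~\ref{lem:list} gives a list for each of them. In the remaining case, all threads have length $\ell$ and one of them, $L$, is open. Take a seed with its middle edge on $L$. Use Lemma~\ref{lem:thread} for $L$, and Lemma~\ref{lem:list} for the other links of the trace. The automorphism in Lemma~\ref{lem:thread} does not affect the switches already stored.

Try all walks of $H$ with $\ell$ vertices, and all choices of switches from these lists. For each, run the algorithm of Lemma~\ref{lem:seed} within its polynomial time bound, and reconstruct a graph as above. Keep the graph if it is leafless and the computed map is an isomorphism. There are polynomially many runs, and one of them produces $G$.

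\textbf{(2)} We may assume that $\Delta\ge2$. Fix a vertex $x$ of $H$, and let $G$ be different from the first candidate in (1). Then every branch vertex of $G$ is incident to an edge that is not on a closed $\ell$-thread. So at most $\ell$ forward shunts take $x$ to an arc whose last edge is not on a closed $\ell$-thread. A further $\ell-1$ shunts give the trace of a seed. This trace is the final part of a walk from $x$ of length less than $2\ell$, and there are fewer than $\Delta^{2\ell}$ such walks. There are at most $2^{\Delta\ell}$ choices of switches along the trace. By Lemma~\ref{lem:seed}, these data determine $G$. Counting the first candidate as well, there are at most $(2^\Delta\Delta^2)^\ell$ leafless roots.
\end{proof}

\end{document}
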